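\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\icv}{\leqslant_{\mathrm{icv}}}
\newcommand{\st}{\leqslant_{\mathrm{st}}}

\begin{document}

\title[A Guerra--Toninelli inequality for the Hopfield model]{A Guerra--Toninelli Inequality for Hopfield and Convex Perceptron Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

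\begin{abstract}
The free energy of the Sherrington--Kirkpatrick model is superadditive in the size of the system. For the Hopfield model and other two-layer spin glasses, the interpolation behind this fact produces a term with no apparent sign, and convergence of the free energy was established only recently, by other means.

We prove that the free energy of the Hopfield model with Gaussian patterns is superadditive, with no error term, at every temperature and every load. The same is true whenever centered Ising spins enter a convex function through a Gaussian matrix. The inequality holds between laws: in the increasing concave order for partition functions, and in the stochastic order for ground state energies.

It follows that the limit free energy bounds that of every finite system, however its variance is distributed among the spins. We show that convolutional models attain this bound in the Kac limit. We also obtain the thermodynamic limit when the second layer is an interacting classical or quantum chain.

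The proof averages the covariances attached to two spins at a time and uses the Gaussian correlation inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preamble}

Let $N\geq1$ and $M\geq0$ be integers, let $\Sigma_N=\{-1,1\}^N$, and let $G$ be an $M\times N$ matrix of independent standard Gaussian variables. The rows of $G$ are called patterns. To a convex function $V:\R^M\to\R$ we associate a partition function and a ground state energy,
\begin{equation}\label{e.def}
Z_N(V)=\frac1{2^N}\sum_{\sigma\in\Sigma_N}\exp V\Big(\frac{G\sigma}{\sqrt N}\Big),
\qquad
E_N(V)=\max_{\sigma\in\Sigma_N}V\Big(\frac{G\sigma}{\sqrt N}\Big).
\end{equation}
For $M=0$ we take $V=0$. Jensen's inequality gives
\begin{equation}\label{e.trivial}
V(0)\leq\log Z_N(V)\leq E_N(V),
\end{equation}
so the free energy
\begin{equation*}
F_N(V)=\E\log Z_N(V)
\end{equation*}
is well defined in $(-\infty,+\infty]$. We do not divide it by $N$.

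When $V(x)=\sum_{\mu=1}^M u(x_\mu)$ for a convex potential $u:\R\to\R$, we write $Z_{N,M}$, $E_{N,M}$ and $F_{N,M}$. The choice $u(x)=\beta x^2/2$ gives the Hopfield model \cite{hopfield,ags} with Gaussian patterns, at inverse temperature $\beta$ and load $M/N$. The choice $u(x)=\log\int e^{xy}\,\d\rho(y)$ gives the bipartite spin glass, or restricted Boltzmann machine, whose second layer has the single-spin law $\rho$. This law need not be centered. For $u(x)=|x|^q$ with $q\geq1$, the variable $N^{q/2}E_{N,M}$ is the $q$-th power of the $\ell_\infty\to\ell_q$ norm of $G$.

We are interested in the analogue, for these models, of the following classical result. Denote by $F^{\mathrm{SK}}_N$ the free energy of the Sherrington--Kirkpatrick Hamiltonian $\beta N^{-1/2}\sum_{i,j=1}^Ng_{ij}\sigma_i\sigma_j$.

\begin{theorem}[\cite{gt}]\label{t.gt}
For all $N_1,N_2\geq1$, we have $F^{\mathrm{SK}}_{N_1+N_2}\geq F^{\mathrm{SK}}_{N_1}+F^{\mathrm{SK}}_{N_2}$.
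\end{theorem}

The proof of Theorem~\ref{t.gt} needs the covariance of the Hamiltonian to be a convex function of the overlap. Two-layer models do not have this property, and for a long time even the convergence of their free energy was an open problem; see \cite{bgg,genovese,mourrat,agliari}. That problem has now been solved. Non-convex multi-species and vector spin glasses are treated in \cite{cim,ho,chi,bm}, the Hopfield model in \cite{ccm,bd,ali}, and the Ising perceptron with a bounded potential in \cite{openai}. These results concern the limit $N\to+\infty$. As far as we know, it has remained open whether the inequality of Theorem~\ref{t.gt} is true for the Hopfield model. We show that it is, and that the same holds for every convex $V$.

\subsection{Main results}

For real random variables, we write $Y\st Y'$ when $\P(Y>t)\leq\P(Y'>t)$ for all $t\in\R$. For nonnegative random variables, we write $Y\icv Y'$ when
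\begin{equation*}
\E\min(Y,t)\leq\E\min(Y',t)\quad\text{for all }t>0.
\end{equation*}
This is the increasing concave order. It makes sense for variables with infinite mean, such as the Hopfield partition function for $\beta\geq1$. When the two means are equal and finite, it says that $Y'$ is smaller than $Y$ in the convex order.

\begin{theorem}\label{t.super}
Let $N_1,N_2\geq1$, and let $V_1:\R^{M_1}\to\R$ and $V_2:\R^{M_2}\to\R$ be convex. Set $N=N_1+N_2$ and $V(x,x')=V_1(x)+V_2(x')$. If the two smaller systems have independent disorder, then
\begin{equation}\label{e.super law}
Z_{N_1}(V_1)\,Z_{N_2}(V_2)\icv Z_N(V),
\qquad
E_{N_1}(V_1)+E_{N_2}(V_2)\st E_N(V).
\end{equation}
Moreover, $F_N(V)\geq F_{N_1}(V_1)+F_{N_2}(V_2)$. In particular, for every convex potential $u$,
\begin{equation}\label{e.super}
F_{N_1+N_2,M_1+M_2}\geq F_{N_1,M_1}+F_{N_2,M_2}.
\end{equation}
\end{theorem}

The loads $M_1/N_1$ and $M_2/N_2$ may differ. The hypotheses on the spins and on the potential cannot be dropped. In Section~\ref{s.sharp} we show that the first comparison in \eqref{e.super law} characterizes the symmetric two-point laws among non-degenerate compactly supported single-spin laws. We also show that \eqref{e.super} fails for a non-convex potential.

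Theorem~\ref{t.super} does not use any product structure in $V_1$ or $V_2$, so it allows interactions between the units of the second layer. Consider convex functions $V_M:\R^M\to\R$, with $V_0=0$, for which there are constants $C_0,C_1\geq0$ such that for all $M,M'$ and all $x\in\R^M$, $x'\in\R^{M'}$,
\begin{equation}\label{e.hyp}
\begin{split}
V_{M+M'}(x,x')&\geq V_M(x)+V_{M'}(x')-C_0,\\
V_M(x)&\leq C_1(M+|x|^2).
\end{split}
\end{equation}
A convex potential $u$ with at most quadratic growth satisfies \eqref{e.hyp} with $C_0=0$. Remark~\ref{r.chain} gives interacting examples.

\begin{theorem}\label{t.limit}
Under \eqref{e.hyp}, there is a concave function $f:(0,+\infty)\to\R$ such that $F_N(V_M)/N\to f(\alpha)$ whenever $N\to+\infty$ and $M/N\to\alpha\in(0,+\infty)$. Furthermore, for all $N,M\geq1$,
\begin{equation}\label{e.finite bound}
F_N(V_M)\leq Nf(M/N)+C_0.
\end{equation}
The same statements hold for $\E E_N(V_M)$, with its own limit function.
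\end{theorem}

For the Hopfield model and for bipartite models with independent bounded spins, the convergence is known from the works cited above. What Theorem~\ref{t.limit} adds in those cases is \eqref{e.finite bound} with $C_0=0$: the variational formulas for the limit are upper bounds at every finite size, like Guerra's bound \cite{guerra} for the Sherrington--Kirkpatrick model.

We next let the variance of the patterns depend on the spin. Fix a convex potential $u$ with at most quadratic growth, and let $f$ be the corresponding limit. For a matrix $B\in\R_+^{M\times N}$, set
\begin{equation}\label{e.profile}
F(B)=\E\log\frac1{2^N}\sum_{\sigma\in\Sigma_N}\exp\sum_{\mu=1}^M u\Big(\sum_{i=1}^N\sqrt{B_{\mu i}}\,G_{\mu i}\sigma_i\Big).
\end{equation}
Our main example is a convolutional model. Place $p\geq1$ spins and $q\geq1$ patterns at each site of the torus $(\Z/L\Z)^d$. Let $w:\R^d\to\R_+$ be continuous and compactly supported, with $\int w=1$. For $\ell$ large, set $\omega_\ell=\sum_{z\in\Z^d}w(z/\ell)>0$. For a pattern $\mu$ at site $y$ and a spin $i$ at site $x$, define
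\begin{equation}\label{e.kac}
B^{L,\ell}_{\mu i}=\frac1{p\,\omega_\ell}\sum_{\substack{z\in\Z^d\\ z\equiv x-y\ \mathrm{mod}\ L}}w(z/\ell).
\end{equation}
The rows of $B^{L,\ell}$ sum to $1$, and each pattern only involves spins within a distance of order $\ell$.

\begin{theorem}\label{t.profile}
Let $N,M\geq1$. If every row of $B\in\R_+^{M\times N}$ sums to $1$, then
\begin{equation}\label{e.profile bound}
F(B)\leq F_{N,M}\leq Nf(M/N).
\end{equation}
The convolutional model attains this bound in the Kac limit:
\begin{equation}\label{e.kac limit}
\lim_{\ell\to+\infty}\limsup_{L\to+\infty}\Big|\frac{F(B^{L,\ell})}{pL^d}-f(q/p)\Big|=0.
\end{equation}
\end{theorem}

All of these results come from one comparison. Let $S^M_+$ be the set of positive semidefinite $M\times M$ matrices. Given $\Gamma=(\Gamma_1,\dots,\Gamma_N)\in(S^M_+)^N$, let $X_1,\dots,X_N$ be independent centered Gaussian vectors with covariances $\Gamma_1,\dots,\Gamma_N$, and set
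\begin{equation}\label{e.general}
\mathsf Z(\Gamma)=\frac1{2^N}\sum_{\sigma\in\Sigma_N}\exp V\Big(\sum_{i=1}^N\sigma_iX_i\Big),
\qquad
\mathsf E(\Gamma)=\max_{\sigma\in\Sigma_N}V\Big(\sum_{i=1}^N\sigma_iX_i\Big).
\end{equation}
For a nonempty set $I\subseteq\{1,\dots,N\}$, let $\Gamma^I$ be the family obtained by replacing each $\Gamma_i$, $i\in I$, with the average $|I|^{-1}\sum_{j\in I}\Gamma_j$.

\begin{theorem}\label{t.average}
For every convex $V:\R^M\to\R$, every $\Gamma\in(S^M_+)^N$ and every nonempty $I$,
\begin{equation}\label{e.average}
\mathsf Z(\Gamma)\icv\mathsf Z(\Gamma^I),
\qquad
\mathsf E(\Gamma)\st\mathsf E(\Gamma^I).
\end{equation}
\end{theorem}

Our results are restricted to Gaussian patterns and to zero external field on the Ising layer. We do not know whether \eqref{e.super} holds for patterns with $\pm1$ entries. We also do not prove that \eqref{e.profile bound} is asymptotically sharp for all sparse profiles with constant column sums and diverging degrees.

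\subsection{Motivations}

Let us recall why the proof of Theorem~\ref{t.gt} does not apply. Consider a bipartite model with Hamiltonian $N^{-1/2}y\cdot G\sigma$, and cut both layers in two. For two configurations, let $R_1,R_2$ be the normalized overlaps of the two parts of $\sigma$, and let $Q_1,Q_2$ be the unnormalized overlaps of the two parts of $y$. With $\theta=N_1/N$, the covariance of the cut system exceeds that of the full system by
\begin{equation*}
(R_1-R_2)\big((1-\theta)Q_1-\theta Q_2\big).
\end{equation*}
For the Sherrington--Kirkpatrick model the corresponding quantity is a square. Here it takes both signs, and one would have to show that the overlaps of the two layers are positively correlated in a finite system.

We avoid overlaps altogether. As $(\sigma_1,\sigma_2)$ ranges over $\{-1,1\}^2$, the vector $\sigma_1X_1+\sigma_2X_2$ takes the four values $\pm(X_1+X_2)$ and $\pm(X_1-X_2)$. The partition function is therefore a sum $W(X_1+X_2)+W(X_1-X_2)$, where $W$ is even and convex. Averaging $\Gamma_1$ and $\Gamma_2$ leaves the law of each of the two arguments unchanged and makes them independent. Royen's Gaussian correlation inequality \cite{royen} determines the effect of this decoupling.

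The other ingredients are classical. The passage from quadrant dependence to inequalities for sums goes back to \cite{lehmann,tchen}, and the reduction of an average to averages of pairs is the method of transfers of \cite{hlp}. Our lower bound in the Kac limit compares the model with independent mean-field blocks, following Franz and Toninelli \cite{ft}, who treated one-layer spin glasses with a positive definite kernel. The closest recent comparison between variance profiles that we know of is due to Marinari, Mourrat and Parisi \cite{mmp}. They show that the Edwards--Anderson model on a vertex-transitive graph has the Sherrington--Kirkpatrick free energy, up to an error that vanishes for large degree. Their argument uses the Brascamp--Lieb inequality and the spin-flip symmetry, and it is written for Gaussian Hamiltonians with constant variance. The Hamiltonians in \eqref{e.def} are in general not Gaussian.

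\subsection{Organization of the paper}

Section~\ref{s.orders} recalls the Gaussian correlation inequality and collects what we need about the two orders. We prove Theorem~\ref{t.average} in Section~\ref{s.average}. In Section~\ref{s.super} we deduce Theorems~\ref{t.super} and~\ref{t.limit}, together with limits for the moments of the partition function and for the upper tail of the ground state energy. Section~\ref{s.profile} contains the proof of Theorem~\ref{t.profile}. The counterexamples are in Section~\ref{s.sharp}.

\section{Gaussian correlation and stochastic orders}\label{s.orders}

A set $K$ is called symmetric when $K=-K$. The next theorem is due to Royen; see also the exposition in \cite{lm}.

\begin{theorem}[\cite{royen}]\label{t.gci}
Let $X$ be a centered Gaussian vector in $\R^n$, and let $K,K'\subseteq\R^n$ be closed, convex and symmetric. Then $\P(X\in K\cap K')\geq\P(X\in K)\,\P(X\in K')$.
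\end{theorem}

The covariance of $X$ may be singular, since one can write $X$ as a linear image of a standard Gaussian vector and take preimages of $K$ and $K'$.

\begin{lemma}\label{l.decouple}
Let $(S,D)$ be a centered Gaussian vector in $\R^M\times\R^M$, and let $D'$ have the law of $D$ and be independent of $S$. Let $W:\R^M\to\R$ be even and convex. Then
\begin{equation*}
\max\big(W(S),W(D)\big)\st\max\big(W(S),W(D')\big).
\end{equation*}
If $W$ is also nonnegative, then $W(S)+W(D)\icv W(S)+W(D')$.
\end{lemma}

\begin{proof}
The sublevel sets of $W$ are closed, convex and symmetric, or empty. We apply Theorem~\ref{t.gci} to $\{W\leq r\}\times\R^M$ and $\R^M\times\{W\leq r'\}$. This gives, for all $r,r'\in\R$,
\begin{equation}\label{e.pqd}
\P\big(W(S)\leq r,\ W(D)\leq r'\big)\geq\P\big(W(S)\leq r,\ W(D')\leq r'\big).
\end{equation}
The case $r=r'$ is the first assertion. For the second, note that for $a,b\geq0$ and $t>0$,
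\begin{equation*}
t-\min(a+b,t)=\int_0^t\mathbf 1_{\{a\leq r\}}\mathbf 1_{\{b\leq t-r\}}\,\d r.
\end{equation*}
It is thus enough to integrate \eqref{e.pqd} over $r\in[0,t]$, with $r'=t-r$.
\end{proof}

\begin{lemma}\label{l.test}
Let $c>0$, and let $Y\icv Y'$ take values in $[c,+\infty)$. Then $\E\log Y\leq\E\log Y'$, and $s^{-1}\E[Y^s]\leq s^{-1}\E[(Y')^s]$ for all $s\in(-\infty,1)\setminus\{0\}$. If moreover $\E Y=\E Y'$, then $\E[Y^s]\geq\E[(Y')^s]$ for all $s>1$. The expectations are allowed to be infinite.
\end{lemma}

\begin{proof}
Let $\phi$ be the logarithm, or the function $z\mapsto z^s/s$ with $s<1$ and $s\neq0$. Then $\phi''\leq0$ and $\phi'$ vanishes at infinity, so for $z\geq c$,
\begin{equation*}
\phi(z)=\phi(c)+\int_c^{+\infty}\big(\min(z,t)-c\big)\big(-\phi''(t)\big)\,\d t.
\end{equation*}
The integrand is nonnegative, and Tonelli's theorem yields $\E\phi(Y)\leq\E\phi(Y')$.

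Now let $s>1$. If the common mean is infinite, so are both moments. Otherwise we use
\begin{equation*}
z^s=\int_0^{+\infty}s(s-1)t^{s-2}\big(z-\min(z,t)\big)\,\d t
\end{equation*}
and Tonelli's theorem again.
\end{proof}

As in \eqref{e.trivial}, we always have $\mathsf Z(\Gamma)\geq e^{V(0)}$. Lemma~\ref{l.test} therefore applies to all the partition functions defined so far.

\section{Averaging the covariances}\label{s.average}

\begin{proof}[Proof of Theorem~\ref{t.average}]
There is nothing to prove when $|I|=1$.

\medskip
\noindent\emph{Step 1.} We prove \eqref{e.average} when $|I|=2$.

After relabeling, we may assume that $I=\{1,2\}$. The vectors $X_3,\dots,X_N$ have the same joint law under $\Gamma$ and under $\Gamma^I$, and they are independent of $(X_1,X_2)$. Both orders are defined by expectations of bounded functions, so it suffices to argue conditionally on $X_3,\dots,X_N$.

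For $\tau=(\tau_3,\dots,\tau_N)\in\{-1,1\}^{N-2}$, put $Y_\tau=\sum_{i=3}^N\tau_iX_i$. When $N=2$ there is a single term, with $Y_\tau=0$. Define
\begin{align*}
W(x)&=\frac1{2^N}\sum_\tau\Big(e^{V(Y_\tau+x)}+e^{V(Y_\tau-x)}\Big),\\
W_\infty(x)&=\max_\tau\max\big(V(Y_\tau+x),V(Y_\tau-x)\big).
\end{align*}
Both functions are even and convex, and $W$ is positive. With $S=X_1+X_2$ and $D=X_1-X_2$, summing or maximizing over $(\sigma_1,\sigma_2)$ gives
\begin{equation*}
\mathsf Z(\Gamma)=W(S)+W(D),\qquad
\mathsf E(\Gamma)=\max\big(W_\infty(S),W_\infty(D)\big).
\end{equation*}
The pair $(S,D)$ is centered and Gaussian, with
\begin{equation*}
\E[SS^*]=\E[DD^*]=\Gamma_1+\Gamma_2,\qquad\E[SD^*]=\Gamma_1-\Gamma_2.
\end{equation*}
Replacing $\Gamma$ by $\Gamma^I$ preserves $\Gamma_1+\Gamma_2$ and sends $\Gamma_1-\Gamma_2$ to $0$. Under $\Gamma^I$, the vectors $S$ and $D$ thus keep their laws and become independent. The claim follows from Lemma~\ref{l.decouple}.

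\medskip
\noindent\emph{Step 2.} We construct a sequence $\Gamma^{(k)}\to\Gamma^I$, starting from $\Gamma^{(0)}=\Gamma$, in which each term is obtained from the previous one by averaging a pair of indices in $I$.

Let $\bar\Gamma=|I|^{-1}\sum_{i\in I}\Gamma_i$. This matrix is unchanged when a pair in $I$ is averaged. Using the Frobenius norm, set $\Delta(\Gamma)=\sum_{i\in I}|\Gamma_i-\bar\Gamma|^2$. By the parallelogram identity, averaging the pair $\{i,j\}$ decreases $\Delta$ by $\frac12|\Gamma_i-\Gamma_j|^2$. Moreover,
\begin{equation*}
\sum_{i,j\in I}|\Gamma_i-\Gamma_j|^2=2|I|\,\Delta(\Gamma),
\end{equation*}
so some pair of distinct indices satisfies $|\Gamma_i-\Gamma_j|^2\geq2\Delta(\Gamma)/|I|$. Choosing such a pair at every stage, we obtain
\begin{equation*}
\Delta(\Gamma^{(k)})\leq\big(1-|I|^{-1}\big)^k\Delta(\Gamma).
\end{equation*}
Hence $\Gamma^{(k)}\to\Gamma^I$.

\medskip
\noindent\emph{Step 3.} We pass to the limit.

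By Step 1 and transitivity, $\mathsf Z(\Gamma)\icv\mathsf Z(\Gamma^{(k)})$ and $\mathsf E(\Gamma)\st\mathsf E(\Gamma^{(k)})$ for every $k$. Realize all the models on one probability space by setting $X_i=(\Gamma^{(k)}_i)^{1/2}g_i$, where $g_1,\dots,g_N$ are independent standard Gaussian vectors. The matrix square root is continuous on $S^M_+$, and $V$ is continuous because it is finite and convex. Therefore $\mathsf Z(\Gamma^{(k)})\to\mathsf Z(\Gamma^I)$ and $\mathsf E(\Gamma^{(k)})\to\mathsf E(\Gamma^I)$ almost surely.

Dominated convergence gives the first part of \eqref{e.average}. We also obtain $\P(\mathsf E(\Gamma)>t)\leq\P(\mathsf E(\Gamma^I)>t)$ whenever $t$ is not an atom of $\mathsf E(\Gamma^I)$. Both sides are right-continuous in $t$, so this inequality holds for all $t$.
\end{proof}

\begin{remark}
Let $K$ be a nonempty closed convex set, and take for $V$ the distance to $K$. Theorem~\ref{t.average} then says that, when $\sum_i\Gamma_i$ is fixed, the probability that the Gaussian zonotope $\sum_i[-X_i,X_i]$ is contained in $K$ is smallest for identically distributed $X_i$.
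\end{remark}

\section{Superadditivity and the thermodynamic limit}\label{s.super}

\subsection{The finite-size inequality}

\begin{proof}[Proof of Theorem~\ref{t.super}]
Let $M=M_1+M_2$. We attach the first $N_1$ spins to the first $M_1$ coordinates and the remaining spins to the remaining coordinates, by setting
\begin{equation*}
\Gamma_i=\frac1{N_1}\begin{pmatrix}\mathrm{id}_{M_1}&0\\0&0\end{pmatrix}\ \text{ for }i\leq N_1,
\qquad
\Gamma_i=\frac1{N_2}\begin{pmatrix}0&0\\0&\mathrm{id}_{M_2}\end{pmatrix}\ \text{ for }i>N_1.
\end{equation*}
Then $\mathsf Z(\Gamma)$ and $\mathsf E(\Gamma)$ have the laws of the left-hand sides in \eqref{e.super law}. The average of $\Gamma_1,\dots,\Gamma_N$ is $N^{-1}\mathrm{id}_M$. For $I=\{1,\dots,N\}$, the variables $\mathsf Z(\Gamma^I)$ and $\mathsf E(\Gamma^I)$ therefore have the laws of $Z_N(V)$ and $E_N(V)$. Theorem~\ref{t.average} gives \eqref{e.super law}, and Lemma~\ref{l.test} gives the inequality between free energies.
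\end{proof}

\subsection{Convergence of the free energy}

We use a two-parameter form of Fekete's lemma.

\begin{lemma}\label{l.fekete}
Let $a(N,M)$ be real numbers, indexed by $N\geq1$ and $M\geq0$, such that for some constant $C$,
\begin{equation*}
a(N+N',M+M')\geq a(N,M)+a(N',M'),\qquad|a(N,M)|\leq C(N+M).
\end{equation*}
There is a concave function $f:(0,+\infty)\to\R$ such that $a(N,M)/N\to f(\alpha)$ whenever $N\to+\infty$ and $M/N\to\alpha\in(0,+\infty)$. Moreover, $a(n,m)\leq nf(m/n)$ for all $n,m\geq1$.
\end{lemma}

\begin{proof}
Consider a sequence of pairs $(N,M)$ with $N\to+\infty$ and $M/N\to\alpha$. Fix $n,m\geq1$, and let $k=\min(\lfloor(N-1)/n\rfloor,\lfloor M/m\rfloor)$. Then
\begin{equation*}
a(N,M)\geq k\,a(n,m)-C(N-kn+M-km).
\end{equation*}
The ratio $kn/N$ tends to $\theta=\min(1,\alpha n/m)$, so
\begin{equation}\label{e.fekete}
\liminf\frac{a(N,M)}N\geq\theta\,\frac{a(n,m)}n-C\Big(1-\theta+\alpha-\theta\frac mn\Big).
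\end{equation}
Now let $(n,m)$ run along a second sequence with $n\to+\infty$ and $m/n\to\alpha$. Then $\theta\to1$, and \eqref{e.fekete} shows that the lower limit along the first sequence is at least the upper limit along the second. All such sequences therefore have the same finite limit $f(\alpha)$.

For $\alpha=m/n$, the bound \eqref{e.fekete} reads $f(m/n)\geq a(n,m)/n$. Finally, for $\lambda\in(0,1)$, we apply superadditivity to the pairs $(\lfloor\lambda N\rfloor,\lfloor\lambda\alpha N\rfloor)$ and $(\lfloor(1-\lambda)N\rfloor,\lfloor(1-\lambda)\alpha'N\rfloor)$. Dividing by $N$ and letting $N\to+\infty$ gives $f(\lambda\alpha+(1-\lambda)\alpha')\geq\lambda f(\alpha)+(1-\lambda)f(\alpha')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.limit}]
Let $a(N,M)$ be either $F_N(V_M)-C_0$ or $\E E_N(V_M)-C_0$. By Theorem~\ref{t.super} and the first line of \eqref{e.hyp}, the function $a$ is superadditive. It remains to check the growth condition of Lemma~\ref{l.fekete}.

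The first line of \eqref{e.hyp} implies $V_M(0)\geq M(V_1(0)-C_0)$, and \eqref{e.trivial} then gives the lower bound. For the upper bound, $|G\sigma|^2/N$ is at most the squared operator norm $\|G\|^2$, so $E_N(V_M)\leq C_1(M+\|G\|^2)$. We have $\E\|G\|\leq\sqrt N+\sqrt M$ by \cite[Theorem~II.13]{ds}, and $\operatorname{Var}\|G\|\leq1$ by the Gaussian Poincar\'e inequality. Hence $\E\|G\|^2\leq3(N+M)$, and Lemma~\ref{l.fekete} applies.
\end{proof}

\begin{remark}\label{r.chain}
Let $O$ and $K$ be Hermitian operators on $\mathbb C^r$ and $\mathbb C^r\otimes\mathbb C^r$ respectively. With subscripts indicating the tensor factors of $(\mathbb C^r)^{\otimes M}$ on which they act, set
\begin{equation*}
V_M(x)=\log\operatorname{tr}\exp\Big(\sum_{\mu=1}^{M-1}K_{\mu,\mu+1}+\sum_{\mu=1}^Mx_\mu O_\mu\Big).
\end{equation*}
The map $A\mapsto\log\operatorname{tr}e^A$ is convex on Hermitian matrices and $1$-Lipschitz for the operator norm. So $V_M$ is convex, and removing one bond shows that \eqref{e.hyp} holds with $C_0=\|K\|$. Theorem~\ref{t.limit} thus covers bipartite spin glasses whose second layer is an arbitrary translation-invariant nearest-neighbor chain, classical or quantum.
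\end{remark}

\subsection{Moments and upper tails}

Since \eqref{e.super law} compares laws, it also controls exponentially unlikely events.

\begin{proposition}\label{p.moments}
Let $u$ be convex and non-constant. Fix $n,m\geq1$, and write $Z_k=Z_{kn,km}$ and $E_k=E_{kn,km}$.
\begin{enumerate}
\item For every real $s\neq0$, the sequence $(ks)^{-1}\log\E[Z_k^s]$ converges in $(-\infty,+\infty]$. The limit is its supremum if $s<1$, and its infimum if $s>1$.
\item There is a convex nondecreasing function $\mathcal I:\R\to\R_+$ such that, for all $x\in\R$ and $k\geq1$,
\begin{equation*}
\lim_{j\to+\infty}\frac1j\log\P(E_j\geq jx)=-\mathcal I(x),\qquad\P(E_k\geq kx)\leq e^{-k\mathcal I(x)}.
\end{equation*}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $g$ be a standard Gaussian variable, and set $a_k=s^{-1}\log\E[Z_k^s]$. By \eqref{e.trivial}, $a_k\geq km\,u(0)$. We have $\E Z_k=(\E e^{u(g)})^{km}$. This settles the case $s=1$, and shows that the two sides of the first comparison in \eqref{e.super law} have the same mean.

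By Lemma~\ref{l.test}, the sequence $(a_k)$ is superadditive for $s<1$ and subadditive for $s>1$. For $s>1$, keeping one term in $Z_k$ for the lower bound and using Jensen's inequality for the upper bound, we get
\begin{equation*}
2^{-kns}\big(\E e^{su(g)}\big)^{km}\leq\E[Z_k^s]\leq\big(\E e^{su(g)}\big)^{km}.
\end{equation*}
In this case the $a_k$ are thus all finite or all infinite. Fekete's lemma gives (1).

A non-constant convex function is unbounded above, so $\P(E_k\geq kx)>0$ for all $k$ and $x$. By \eqref{e.super law},
\begin{equation*}
\P(E_{k+k'}\geq kx+k'x')\geq\P(E_k\geq kx)\,\P(E_{k'}\geq k'x').
\end{equation*}
For $x=x'$, Fekete's lemma gives the limit and the bound in (2). For $k=k'$, we find that $\mathcal I$ is midpoint convex. It is also nondecreasing, hence convex.
\end{proof}

\section{Models with a variance profile}\label{s.profile}

In this section $u$ is convex with at most quadratic growth. The quantity $F(B)$ in \eqref{e.profile} equals $\E\log\mathsf Z(\Gamma)$, where $\Gamma_i$ is the diagonal matrix formed from the $i$-th column of $B$. By Theorem~\ref{t.average} and Lemma~\ref{l.test}, replacing any set of columns of $B$ by their average does not decrease $F(B)$.

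For $t>0$, we write $F_{N,M}(t)$ for the free energy with potential $x\mapsto u(\sqrt t\,x)$, and $f_t$ for its limit function in Theorem~\ref{t.limit}. In particular $f_1=f$.

\subsection{Comparison with independent blocks}

\begin{lemma}\label{l.monotone}
If $B\leq B'$ entrywise, then $F(B)\leq F(B')$. In particular, $F_{N,M}(t)$ is nondecreasing in $t$. For every $\alpha>0$, the map $t\mapsto f_t(\alpha)$ is continuous on $(0,+\infty)$.
\end{lemma}

\begin{proof}
The logarithm of the partition function is a convex function of the weights $J_{\mu i}=\sqrt{B_{\mu i}}\,G_{\mu i}$. In law, the weights for $B'$ are obtained from those for $B$ by adding independent centered Gaussian variables. Jensen's inequality gives the first claim. The same convexity shows that $r\mapsto F_{N,M}(r^2)$ is convex on $(0,+\infty)$. The map $r\mapsto f_{r^2}(\alpha)$ is then finite and convex, hence continuous.
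\end{proof}

\begin{proposition}\label{p.blocks}
Let $A_1,\dots,A_k$ be disjoint sets of $m$ patterns each, and let $C_1,\dots,C_l$ be disjoint sets of $n$ spins each. Let $n'\geq1$, and let $n_{ac}\geq0$ be integers such that
\begin{equation*}
\sum_{c=1}^ln_{ac}=n'\ \text{ for all }a,\qquad\sum_{a=1}^kn_{ac}\leq n\ \text{ for all }c.
\end{equation*}
If $B\in\R_+^{M\times N}$ satisfies $B_{\mu i}\geq n_{ac}/n^2$ whenever $\mu\in A_a$ and $i\in C_c$, then
\begin{equation*}
F(B)\geq k\,F_{n',m}(n'/n)+(M-km)\,u(0).
\end{equation*}
\end{proposition}

\begin{proof}
In each $C_c$, choose disjoint subsets $C_{1c},\dots,C_{kc}$ with $|C_{ac}|=n_{ac}$. Set $B^0_{\mu i}=1/n$ if $\mu\in A_a$ and $i\in C_{ac}$ for some $(a,c)$, and set $B^0_{\mu i}=0$ otherwise.

The profile $B^0$ describes $k$ independent fully connected systems. Each has $n'$ spins and $m$ patterns, and the variance of each pattern is $n'/n$. Every other pattern contributes $u(0)$, and the other spins do not appear in the Hamiltonian. Therefore
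\begin{equation*}
F(B^0)=k\,F_{n',m}(n'/n)+(M-km)\,u(0).
\end{equation*}
We now average the columns of $B^0$ in $C_1$, then in $C_2$, and so on. The resulting profile $B^1$ equals $n_{ac}/n^2$ on $A_a\times C_c$ and vanishes elsewhere. Thus $F(B^0)\leq F(B^1)\leq F(B)$, where the last inequality is Lemma~\ref{l.monotone}.
\end{proof}

\subsection{The Kac limit}

\begin{proof}[Proof of Theorem~\ref{t.profile}]
If the rows of $B$ sum to $1$, then averaging all its columns gives the constant profile $1/N$. This proves the first inequality in \eqref{e.profile bound}, and the second one is \eqref{e.finite bound}. With $\alpha=q/p$, we obtain in particular $F(B^{L,\ell})\leq pL^df(\alpha)$. To prove \eqref{e.kac limit}, it remains to show that
\begin{equation}\label{e.kac lower}
\liminf_{\ell\to+\infty}\liminf_{L\to+\infty}\frac{F(B^{L,\ell})}{pL^d}\geq f(\alpha).
\end{equation}

\medskip
\noindent\emph{Step 1.} We approximate the kernel from below by a block kernel with integer weights.

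Fix an integer $K\geq1$. For $\ell\geq K$, set $b=\lfloor\ell/K\rfloor$, $n=pb^d$ and $m=qb^d$. For $e\in\Z^d$, let $Q_e=be+\{0,\dots,b-1\}^d$, and define
\begin{equation*}
w_e=\min_{z\in Q_e-Q_0}w(z/\ell),\qquad
\nu_e=\Big\lfloor\frac{n\,b^dw_e}{\omega_\ell}\Big\rfloor,\qquad
n'=\sum_{e\in\Z^d}\nu_e.
\end{equation*}
We have $w_e\leq w(be/\ell)$ and $b/\ell\geq1/(2K)$. Hence there is an integer $R$, depending only on $K$ and $w$, such that $w_e=0$ for $|e|_\infty>R$. Since $Q_e\subseteq Q_e-Q_0$, we also have $b^dw_e\leq\sum_{z\in Q_e}w(z/\ell)$. Summing over $e$ gives $n'\leq n$.

As $\ell\to+\infty$, we have $\omega_\ell/\ell^d\to1$ and $b/\ell\to1/K$. The total effect of the integer parts on $n'/n$ is at most $(2R+1)^d/n$. By the uniform continuity of $w$,
\begin{equation}\label{e.theta}
\lim_{\ell\to+\infty}\frac{n'}n=\theta_K:=\frac1{K^d}\sum_{e\in\Z^d}\ \min_{v\in[-1,1]^d}w\Big(\frac{e+v}K\Big).
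\end{equation}
Uniform continuity also gives $\theta_K\to\int w=1$ as $K\to+\infty$. From now on, $K$ and $\ell$ are large enough that $\theta_K>0$ and $n'\geq1$.

\medskip
\noindent\emph{Step 2.} We show that
\begin{equation}\label{e.step2}
\liminf_{L\to+\infty}\frac{F(B^{L,\ell})}{pL^d}\geq\frac{F_{n',m}(n'/n)}n.
\end{equation}

Identify the torus with $\Lambda=\{0,\dots,L-1\}^d$. For each $c$ with $Q_c\subseteq\Lambda$, let $C_c$ be the set of spins located in $Q_c$. For each $a$ such that $Q_{a+e}\subseteq\Lambda$ for all $|e|_\infty\leq R$, let $A_a$ be the set of patterns located in $Q_a$. Let $k$ be the number of such $a$, and put $n_{ac}=\nu_{c-a}$. Then $\sum_cn_{ac}=n'$ and $\sum_an_{ac}\leq n'\leq n$.

If $y\in Q_a$ and $x\in Q_c$, then $x-y\in Q_{c-a}-Q_0$. So for $\mu\in A_a$ and $i\in C_c$, definition \eqref{e.kac} gives
\begin{equation*}
B^{L,\ell}_{\mu i}\geq\frac{w_{c-a}}{p\,\omega_\ell}=\frac{b^dw_{c-a}}{n\,\omega_\ell}\geq\frac{n_{ac}}{n^2}.
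\end{equation*}
Proposition~\ref{p.blocks} applies with $N=pL^d$ and $M=qL^d$. Since $kb^d/L^d\to1$ as $L\to+\infty$, we have $kn/N\to1$ and $(M-km)/N\to0$. This proves \eqref{e.step2}.

\medskip
\noindent\emph{Step 3.} We deduce \eqref{e.kac lower}.

Fix $t\in(0,1)$, and take $K$ such that $\theta_K>t$. For large $\ell$ we have $n'/n\geq t$, so $F_{n',m}(n'/n)\geq F_{n',m}(t)$ by Lemma~\ref{l.monotone}. By \eqref{e.theta}, $n'\to+\infty$ and $m/n'\to\alpha/\theta_K$ as $\ell\to+\infty$. Theorem~\ref{t.limit} and \eqref{e.step2} then show that the left-hand side of \eqref{e.kac lower} is at least $\theta_Kf_t(\alpha/\theta_K)$.

The function $f_t$ is concave, hence continuous, on $(0,+\infty)$. Letting $K\to+\infty$ thus gives the lower bound $f_t(\alpha)$. We conclude by letting $t\to1$ and using Lemma~\ref{l.monotone}.
\end{proof}

\section{Other spins and non-convex potentials}\label{s.sharp}

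We first keep the potential convex and change the spins. Let $P_1$ be a compactly supported probability measure on $\R$, and replace the uniform average over $\Sigma_N$ in \eqref{e.def} by an integral against $P_1^{\otimes N}$.

\begin{proposition}\label{p.spins}
The first comparison in \eqref{e.super law} holds for all sizes and all convex $V_1,V_2$ if and only if $P_1$ is a Dirac mass or $P_1=\frac12(\delta_{-a}+\delta_a)$ for some $a>0$. If the fourth cumulant of $P_1$ is positive, then \eqref{e.super} also fails, for a linear potential.
\end{proposition}

\begin{proof}
For a Dirac mass, the two sides of the comparison have the same law. The symmetric two-point case follows from Theorem~\ref{t.super} by rescaling.

For the other claims, let $u(x)=\lambda x$ and $\mathcal L(x)=\int e^{x\sigma}\,\d P_1(\sigma)$, and take $(N_1,M_1)=(1,1)$ and $(N_2,M_2)=(1,0)$. Then $Z_{1,0}=1$, and for independent standard Gaussian variables $g,g_1,g_2$ we have, in law,
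\begin{equation*}
Z_{1,1}=\mathcal L(\lambda g),\qquad Z_{2,1}=\mathcal L(\lambda g_1/\sqrt2)\,\mathcal L(\lambda g_2/\sqrt2).
\end{equation*}

Suppose that $Z_{1,1}\icv Z_{2,1}$ for $\lambda=1$. Letting $t\to+\infty$ in the definition of the order gives
\begin{equation*}
\int e^{\sigma^2/2}\,\d P_1(\sigma)\leq\Big(\int e^{\sigma^2/4}\,\d P_1(\sigma)\Big)^2.
\end{equation*}
By the equality case of the Cauchy--Schwarz inequality, $|\sigma|$ is almost surely equal to a constant $a$. If $P_1$ is not a Dirac mass, then $a>0$ and $\mathcal L(x)=\cosh(ax)+\gamma\sinh(ax)$ for some $\gamma\in(-1,1)$. The minimum of $\mathcal L$ is $c=\sqrt{1-\gamma^2}$, so $\E\min(Z_{1,1},c)=c$. If $\gamma\neq0$, the essential infimum of $Z_{2,1}$ is $c^2<c$. Then $\E\min(Z_{2,1},c)<c$, which is a contradiction. Hence $\gamma=0$.

Finally, let $\kappa_j$ be the cumulants of $P_1$. All the derivatives of $\log\mathcal L$ of positive order are bounded, so Taylor's formula gives
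\begin{equation*}
\E\log\mathcal L(\lambda g)=\frac{\kappa_2}2\lambda^2+\frac{\kappa_4}8\lambda^4+O(\lambda^6).
\end{equation*}
It follows that $F_{2,1}-F_{1,1}-F_{1,0}=-\kappa_4\lambda^4/16+O(\lambda^6)$. If $\kappa_4>0$, this is negative for small $\lambda\neq0$.
\end{proof}

For Ising spins with mean $\gamma$, we have $\kappa_4=2(1-\gamma^2)(3\gamma^2-1)$. A sufficiently strong external field on the Ising layer therefore destroys \eqref{e.super}.

We now return to centered Ising spins and drop the convexity of the potential.

\begin{proposition}\label{p.nonconvex}
Let $\theta\in(0,1)$ and $u(x)=\log(1+\theta\operatorname{sign}x)$. Then $F_{2,2}<2F_{1,1}$.
\end{proposition}

\begin{proof}
We have $Z_{1,1}=1$, so $F_{1,1}=0$. For $N=M=2$, the four variables $S_\mu=G_{\mu1}+G_{\mu2}$ and $D_\mu=G_{\mu1}-G_{\mu2}$, $\mu\in\{1,2\}$, are independent. Summing over the four configurations gives
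\begin{equation*}
Z_{2,2}=1+\frac{\theta^2}2\big(\operatorname{sign}(S_1S_2)+\operatorname{sign}(D_1D_2)\big).
\end{equation*}
Therefore $F_{2,2}=\frac14\log(1-\theta^4)<0$.
\end{proof}

\end{document}
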